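\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CH}{\mathcal H}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Th}{\Theta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A sharp condition for inverting the vector finite Hilbert transform]{A sharp pairwise condition for the inversion of the vector multi-interval finite Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a system of finite Hilbert transforms on $n$ disjoint intervals, coupled by a matrix $\Th=(\theta_{jk})$. Katsevich, Bertola and Tovbis found its inversion formula and range conditions in $L^2$ for positive definite $\Th$, and Borot, Gorin and Guionnet treated the associated Riemann--Hilbert problem for positive semidefinite $\Th$. We show that only the $2\times2$ principal submatrices matter. For real symmetric $\Th$ with nonzero diagonal, the resolvent in the inversion formula exists for every position of the intervals if and only if $\theta_{jk}^2/(\theta_{jj}\theta_{kk})\le1$ for all $j\ne k$. Under this condition, and under a non-symmetric version of it, we prove uniqueness, the range conditions and the inversion formula. In the symmetric case with positive diagonal the solution is an explicit geometrically convergent series. We also show that uniqueness can fail for every system of $n\ge3$ intervals, and we find all real symmetric $3\times3$ matrices with nonzero diagonal for which it can fail.
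\end{abstract}

\maketitle

\section{Introduction}

Let us first recall the case of one interval. For a compactly supported function $f$ put
\[
\CH f(z)=\frac1\pi\int_\R\frac{f(y)\,dy}{y-z},
\]
with the principal value taken for real $z$. Let $J=[\alpha,\beta]$ and $w(x)=\sqrt{(x-\alpha)(\beta-x)}$. The following facts are classical, see \cite{OE}.
\begin{enumerate}
\item The map $f\mapsto \CH f|_J$ is injective on $L^2(J)$, and its range contains no nonzero constant.
\item A function $g\in L^2(J)$ is in this range exactly when $(C-\CH[wg])/w\in L^2(J)$ for some constant $C$. This function is then the preimage of $g$.
\item If $g\in L^p(J)$, $2<p<\infty$, then $g=\CH\nu+c$ on $J$, where $\nu=-w\CH[g/w]\in L^p(J)$ and $c=\frac1\pi\int_J g/w\,dx$.
\end{enumerate}

The vector problem has the following data:
\begin{itemize}
\item a \emph{configuration} of intervals $I_j=[\alpha_j,\beta_j]$, $\alpha_1<\beta_1<\alpha_2<\dots<\beta_n$, $n\ge2$, with union $I$;
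\item a complex $n\times n$ matrix $\Th=(\theta_{jk})$, \emph{whose diagonal entries are always assumed nonzero};
\item a function $\psi\in L^2(I)$.
\end{itemize}
We write $\chi_j$ for the indicator of $I_j$, and $\varphi_j=\chi_j\varphi$ for a function $\varphi$ on $I$. One looks for $\varphi\in L^2(I)$ such that
\begin{equation}\label{eq}
T\varphi=\psi,\qquad\text{where}\quad (T\varphi)_j=\sum_{k=1}^n\theta_{jk}\CH\varphi_k\ \text{ on } I_j .
\end{equation}

Katsevich, Bertola and Tovbis \cite{KBT} reduced \eqref{eq} to an equation with an operator $\Id-K$, where $K$ is compact. Their main result \cite[Theorem 3.1]{KBT} gives uniqueness, range conditions and an inversion formula for real symmetric positive definite $\Th$. They handled the matrix with all entries equal to one by a separate method. For other matrices with nonzero diagonal their results are conditional on the invertibility of $\Id-K$ \cite[Corollaries 5.1, 5.2]{KBT}.

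More recently, in their work on discrete $\beta$-ensembles, Borot, Gorin and Guionnet \cite[Chapter 12]{BGG} solved the corresponding vector Riemann--Hilbert problem for symmetric positive \emph{semi}definite $\Th$ with positive diagonal. This is the weakest hypothesis we know of in the literature that works for all configurations. Semidefiniteness is also the standing assumption for vector equilibrium problems \cite{BKMW}. The spectral theory of a related operator between two multi-intervals is developed in \cite{BKT}.

\emph{In this paper we replace definiteness by a condition on pairs of indices, and show that for real symmetric matrices this condition is optimal.}

\begin{definition}\label{def-pp}
The matrix $\Th$ is \emph{pairwise positive} if there is a complex diagonal matrix $D$ such that $B=\frac12\big(D\Th+(D\Th)^*\big)$ satisfies
\[
b_{jj}>0,\qquad |b_{jk}|^2\le b_{jj}b_{kk}\qquad\text{for all } j,k.
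\]
\end{definition}

Throughout, $a_{jk}=\theta_{jk}/\theta_{jj}$. Taking $D=\operatorname{diag}(\operatorname{sgn}\theta_{jj})$, we see that a real symmetric matrix is pairwise positive as soon as
\begin{equation}\label{pair}
a_{jk}a_{kj}=\frac{\theta_{jk}\theta_{kj}}{\theta_{jj}\theta_{kk}}\le1\qquad\text{for all } j\ne k .
\end{equation}
Taking $D=\operatorname{diag}(1/\theta_{jj})$, we see that so is every complex matrix with all $|a_{jk}|\le1$. For example, the matrix with unit diagonal and all other entries equal to a real number $-t$ is positive semidefinite only for $-1\le t\le1/(n-1)$, while it satisfies \eqref{pair} for $-1\le t\le1$. Our results are as follows.
\begin{itemize}
\item For every pairwise positive $\Th$ and every configuration, $T$ is injective, and the range conditions and the inversion formula hold (Theorem \ref{main}).
\item For real symmetric $\Th$, the operator $\Id-K$ is invertible for all configurations \emph{if and only if} \eqref{pair} holds (Theorem \ref{sharp}).
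\item For real symmetric $\Th$ with positive diagonal satisfying \eqref{pair}, the solution is a geometrically convergent series of explicit integrals, so no Riemann--Hilbert problem has to be solved (Theorem \ref{series}).
\item For every configuration with $n\ge3$ there is a real symmetric $\Th$ with unit diagonal such that $\dim\ker T\ge n-2$ (Theorem \ref{nonuniq}). For $n=2$ the operator $T$ is always injective. For $n=3$ we find all real symmetric matrices for which injectivity can fail (Theorem \ref{three}).
\end{itemize}
For non-symmetric $\Th$ we prove only that pairwise positivity is sufficient. For $n\ge4$ we do not classify the matrices for which $T$ is always injective.

The reduction to $\Id-K$ and the use of an energy form are taken from \cite{KBT}, and the form of the resolvent comes from \cite{IIKS}. The main new observation is elementary. In \cite{KBT} the energy is written on the Fourier side, where all $n$ components interact at each frequency. We write it as a Douglas double integral. Since the intervals are disjoint, at most two components then interact at each point.

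The paper is organized as follows. Section \ref{s2} derives the inversion formula, and Section \ref{s3} the range conditions, including those for arbitrary $\Th$. Both use the invertibility of $\Id-K$, which is proved in Section \ref{s4} together with the necessity of \eqref{pair}. Section \ref{s5} deals with uniqueness when \eqref{pair} fails.

\section{Solution of \eqref{eq} for pairwise positive $\Th$}\label{s2}

Let $R_j(z)=\sqrt{(z-\alpha_j)(z-\beta_j)}$ be holomorphic off $I_j$, with $R_j(z)\sim z$ at infinity. Put $w_j=|R_j|$ on $I_j$ and $w_j=0$ elsewhere, so that the boundary values on $I_j$ are $R_{j\pm}=\pm iw_j$. Define
\[
P_j(x,y)=\frac{w_j(x)}{\pi(y-x)R_j(y)}\ \ge 0,\qquad x\in I_j,\quad y\in\R\setminus I_j .
\]
This is M.~Riesz's Poisson kernel of $I_j$ for the half-Laplacian \cite{La}. Let $K$ be the integral operator on $L^2(I)$ with kernel
\[
K(x,y)=a_{jk}P_j(x,y)\quad (x\in I_j,\ y\in I_k,\ j\ne k),\qquad K(x,y)=0\quad(x,y\in I_j).
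\]
It is the operator $\widehat K$ of \cite{KBT}. The kernel is continuous on $I\times I$, so $K$ is Hilbert--Schmidt. Moreover, for every $\varphi\in L^2(I)$,
\begin{equation}\label{smooth}
(K\varphi)_j=w_jh_j,\qquad h_j\ \text{holomorphic near } I_j .
\end{equation}
Finally, put
\[
g_m=\sum_{k\ne m}\frac{a_{mk}\chi_k}{R_m},\qquad \ell_m(\varphi)=\frac1\pi\int_Ig_m\varphi\,dy,\qquad \ell=(\ell_1,\dots,\ell_n).
\]

\begin{lemma}\label{factor}
For $\varphi\in L^2(I)$ we have, on $I_j$,
\begin{equation}\label{fact}
\theta_{jj}^{-1}(T\varphi)_j=\CH\big[(\varphi-K\varphi)_j\big]+\ell_j(\varphi).
\end{equation}
\end{lemma}

\begin{proof}
Let $x_j$ be the midpoint of $I_j$. Then $\CH w_j(x)=x_j-x$ on $I_j$, and $\CH w_j(y)=R_j(y)+x_j-y$ off $I_j$. By partial fractions, for $x\in I_j$ and $y\notin I_j$,
\[
\CH[P_j(\cdot,y)](x)=\frac{\CH w_j(x)-\CH w_j(y)}{\pi(y-x)R_j(y)}=\frac1{\pi R_j(y)}-\frac1{\pi(y-x)} .
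\]
Multiply by $a_{jk}\varphi_k(y)$, integrate over $I_k$, and sum over $k\neq j$. The integral commutes with $\CH$ because $y\mapsto P_j(\cdot,y)$ is continuous into $L^2(I_j)$. We obtain $\CH[(K\varphi)_j]=\ell_j(\varphi)-\sum_{k\ne j}a_{jk}\CH\varphi_k$ on $I_j$, which is \eqref{fact}.
\end{proof}

Call $\psi\in L^2(I)$ \emph{admissible} if there are $\nu\in L^2(I)$ and $c\in\C^n$ with
\begin{equation}\label{adm}
\theta_{jj}^{-1}\psi_j=\CH\nu_j+c_j\quad\text{on } I_j,\qquad j=1,\dots,n.
\end{equation}
This condition involves one interval at a time. By fact (1) the pair $(\nu,c)$ is unique, and facts (2) and (3) compute it. Comparing \eqref{fact} with \eqref{adm} gives the following statement.

\begin{lemma}\label{reduce}
A function $\varphi\in L^2(I)$ solves \eqref{eq} if and only if $\psi$ is admissible and
\[
(\Id-K)\varphi=\nu,\qquad \ell(\varphi)=c .
\]
In particular, $T\varphi$ is constant on each $I_j$ if and only if $K\varphi=\varphi$.
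\end{lemma}

We call a configuration \emph{regular} for $\Th$ if $\Id-K$ is invertible. By \cite[Lemma 2.13]{KBT}, this is the case exactly when the matrix Riemann--Hilbert problem used in that paper has a solution. For a regular configuration let
\[
p_m=(\Id-K)^{-1}w_m,\qquad q_m=(\Id-K^t)^{-1}g_m,
\]
where $K^t$ has the kernel $K(y,x)$.

\begin{theorem}\label{inversion}
Suppose that $\Th$ is pairwise positive or, more generally, that the configuration is regular. Then any solution $\varphi\in L^2(I)$ of \eqref{eq} is given by
\begin{equation}\label{inv}
\varphi(x)=\nu(x)+\frac1\pi\int_I\frac{\sum_{m=1}^np_m(x)q_m(y)}{y-x}\,\nu(y)\,dy ,
\end{equation}
and the kernel in this formula is bounded.
\end{theorem}

\begin{proof}
By Theorem \ref{invert} below, pairwise positivity implies regularity. Let $G=(\Id-K)^{-1}$, so that $\varphi=G\nu$ by Lemma \ref{reduce}. The operator $G-\Id=K+KGK$ has a bounded kernel $\mathbf R(x,y)$. Let $M$ be multiplication by $x$. The kernel of $KM-MK$ is $\frac1\pi\sum_m w_m(x)g_m(y)$. Hence the identity $GM-MG=G(KM-MK)G$ reads $(y-x)\mathbf R(x,y)=\frac1\pi\sum_mp_m(x)q_m(y)$.
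\end{proof}

We next compute the resolvent explicitly. Let $\delta_j=\operatorname{dist}(I_j,I\setminus I_j)$, choose weights $t_j>0$, and put
\[
\varkappa=\max_j\frac2\pi\arcsin\frac{|I_j|}{|I_j|+2\delta_j}<1,\qquad
\mu=\max_{j\ne k}\frac{|a_{jk}|t_k}{t_j},\qquad
\|f\|_*=\max_j\frac{\sup_{I_j}|f|}{t_j}.
\]

\begin{theorem}\label{series}
If $\mu\varkappa<1$, then the configuration is regular, and for all $\nu\in L^2(I)$ and $N\ge0$
\begin{equation}\label{neumann}
\Big\|(\Id-K)^{-1}\nu-\sum_{s=0}^NK^s\nu\Big\|_*\le\frac{(\mu\varkappa)^N}{1-\mu\varkappa}\,\|K\nu\|_* .
\end{equation}
If $\Th$ is real symmetric with positive diagonal and satisfies \eqref{pair}, then the weights $t_j=\theta_{jj}^{-1/2}$ give $\mu\le1$, so \eqref{neumann} holds for every configuration.
\end{theorem}

\begin{proof}
Fix $j$ and make an affine change of variable so that $I_j=[-1,1]$. The other intervals then lie in $|y|\ge r$, where $r=1+2\delta_j/|I_j|$ is computed before the change. With $u=\sqrt{y^2-1}$ and $w=w_j(x)\le1$,
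\[
\int_{|y|\ge r}P_j(x,y)\,dy=\frac2\pi\int_{\sqrt{r^2-1}}^\infty\frac{w\,du}{u^2+w^2}
=\frac2\pi\arctan\frac{w}{\sqrt{r^2-1}}\le\frac2\pi\arcsin\frac1r .
\]
Therefore $\|Kf\|_*\le\mu\varkappa\|f\|_*$. Since $K$ maps $L^2(I)$ into bounded functions, $1$ is not an eigenvalue of $K$. Summing the geometric series gives \eqref{neumann}. In the symmetric case, $|a_{jk}|t_k/t_j=|\theta_{jk}|/\sqrt{\theta_{jj}\theta_{kk}}\le1$.
\end{proof}

\section{Conditions for the solvability of \eqref{eq} in $L^2(I)$}\label{s3}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $\Th$ be pairwise positive; in particular, $\Th$ may be any real symmetric matrix satisfying \eqref{pair}. Then, for every configuration, \eqref{eq} has a solution in $L^2(I)$ if and only if
\begin{enumerate}
\item $\psi$ is admissible, and
\item the pair $(\nu,c)$ in \eqref{adm} satisfies
\begin{equation}\label{range}
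c_m=\frac1\pi\int_Iq_m(y)\nu(y)\,dy,\qquad m=1,\dots,n .
\end{equation}
\end{enumerate}
The solution is unique and is given by \eqref{inv}. The same conclusions hold for an arbitrary $\Th$ at each regular configuration.
\end{theorem}

\begin{proof}
By Theorem \ref{invert}, it suffices to consider a regular configuration. By Lemma \ref{reduce}, $\psi$ must be admissible, and the only candidate is $\varphi=(\Id-K)^{-1}\nu$. This candidate is a solution exactly when $\ell(\varphi)=c$. It remains to note that $\pi\ell_m(\varphi)=\int_Ig_m(\Id-K)^{-1}\nu\,dy=\int_Iq_m\nu\,dy$.
\end{proof}

\begin{remark}
If $\mu\varkappa<1$, then \eqref{range} takes the explicit form $c=\sum_{s\ge0}\ell(K^s\nu)$. If $\psi\in L^p(I)$ with $2<p<\infty$, then $\psi$ is automatically admissible by fact (3), and any solution $\varphi=\nu+K\varphi$ lies in $L^p(I)$.
\end{remark}

The range can also be described without any assumption of regularity.

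\begin{proposition}\label{general}
For arbitrary $\Th$ and an arbitrary configuration, let $\mathcal N$ be the space of pairs $(q,\gamma)\in L^2(I)\oplus\C^n$ with $(\Id-K^t)q=\sum_m\gamma_mg_m$. Then $\dim\mathcal N=n+\dim\ker T<\infty$. Equation \eqref{eq} is solvable if and only if $\psi$ is admissible and $\sum_m\gamma_mc_m=\frac1\pi\int_Iq\nu\,dy$ for all $(q,\gamma)\in\mathcal N$.
\end{proposition}

\begin{proof}
The map $\varphi\mapsto((\Id-K)\varphi,\ell(\varphi))$ from $L^2(I)$ to $L^2(I)\oplus\C^n$ is a compact perturbation of the inclusion. So it is Fredholm of index $-n$, and by Lemma \ref{reduce} its kernel is $\ker T$. The functional $(\nu,c)\mapsto\frac1\pi\int q\nu-\sum\gamma_mc_m$ vanishes on its range exactly when $(q,\gamma)\in\mathcal N$.
\end{proof}

\section{Invertibility of $\Id-K$ and sharpness of the pairwise condition}\label{s4}

\begin{theorem}\label{invert}
If $\Th$ is pairwise positive, then every configuration is regular.
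\end{theorem}

\begin{proof}
Since $K$ is compact, it suffices to show that $K\varphi=\varphi$ implies $\varphi=0$. By \eqref{smooth}, each $\varphi_j=w_jh_j$ is absolutely continuous on $\R$, with $\varphi_j'\in L^{3/2}(\R)$ and $\hat\varphi_j(\xi)=O(|\xi|^{-3/2})$. We use the Douglas formula
\begin{equation}\label{douglas}
\int_\R\CH\varphi_k\,\overline{\varphi_j'}\,dx=\frac1{2\pi}\iint_{\R^2}\frac{(\varphi_k(x)-\varphi_k(y))\overline{(\varphi_j(x)-\varphi_j(y))}}{(x-y)^2}\,dx\,dy .
\end{equation}
For functions in $C_0^\infty(\R)$, both sides equal $\frac1{2\pi}\int|\xi|\hat\varphi_k\overline{\hat\varphi_j}\,d\xi$ by Plancherel's theorem. Our case follows by mollification. The left side converges because $\CH$ is bounded on $L^3(\R)$, and the right side because $\varphi_j,\varphi_k\in H^{1/2}(\R)$.

By Lemma \ref{reduce}, $(T\varphi)_j$ is constant on $I_j$, and $\int\varphi_j'\,dx=0$. Let $D=\operatorname{diag}(d_j)$ and $B$ be as in Definition \ref{def-pp}. Let $v(x,y)\in\C^n$ have the entries $\varphi_j(x)-\varphi_j(y)$. Then \eqref{douglas} gives
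\begin{equation}\label{energy}
0=\Re\sum_jd_j\int_{I_j}(T\varphi)_j\,\overline{\varphi_j'}\,dx=\frac1{2\pi}\iint_{\R^2}\frac{v(x,y)^*B\,v(x,y)}{(x-y)^2}\,dx\,dy .
\end{equation}
Each of the points $x,y$ lies in at most one interval. Hence $v(x,y)$ has at most two nonzero entries. All $2\times2$ principal submatrices of $B$ are positive semidefinite, so the integrand in \eqref{energy} is nonnegative, and therefore vanishes almost everywhere. For $x\in I_j$ and $y\notin I$ it equals $b_{jj}|\varphi_j(x)|^2/(x-y)^2$. Thus $\varphi=0$.
\end{proof}

For the converse we use the Fredholm determinant
\[
\Delta=1+\sum_{N\ge1}\frac{(-1)^N}{N!}\int_{I^N}\det\big[K(y_i,y_l)\big]_{i,l=1}^N\,dy_1\cdots dy_N .
\]
Since $K(x,x)=0$, it equals $\prod_\lambda(1-\lambda)e^\lambda$, the product being over the eigenvalues of $K$ with algebraic multiplicities \cite[Chapter 9]{Si}. So a configuration is regular if and only if $\Delta\ne0$.

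Parametrize each interval affinely by $[-1,1]$. The $(j,k)$ block of the kernel, $j\neq k$, becomes
\begin{equation}\label{scaled}
\frac{a_{jk}|I_j||I_k|}{4\pi}\,\frac{\sqrt{1-\xi^2}}{(y-x)R_j(y)},\qquad x=x(\xi)\in I_j,\quad y=y(\eta)\in I_k,\quad \xi,\eta\in[-1,1].
\end{equation}
By Hadamard's inequality the series for $\Delta$ converges locally uniformly, also for complex endpoints near real ones. Hence $\Delta$ is a real-analytic function of the endpoints. It extends continuously to \emph{degenerate} configurations, in which some of the disjoint intervals are single points. By \eqref{scaled}, such intervals simply drop out of $\Delta$. In particular, $\Delta=1$ when all the intervals are points.

For $n=2$ the determinant can be computed by separation of variables. A similar elliptic uniformization is familiar from the $O(n)$ matrix model \cite{GK}. Let $\zeta$ map the upper half-plane conformally onto the rectangle $0<\Re\zeta<\pi$, $0<\Im\zeta<\tau$, taking $I_1$ to the bottom side and $I_2$ to the top side. Every modulus $\tau>0$ occurs for some configuration.

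\begin{lemma}\label{two}
Let $n=2$. If $a_{12}a_{21}=0$, then $K^2=0$. Otherwise the nonzero eigenvalues of $K$ are $\pm\sqrt{a_{12}a_{21}}/\cosh m\tau$, $m\ge1$, and they are algebraically simple. In both cases
\begin{equation}\label{det2}
\Delta=\prod_{m\ge1}\Big(1-\frac{a_{12}a_{21}}{\cosh^2m\tau}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from the block form of $K$. Put $\sigma_{j,m}=\chi_j\sin(m\Re\zeta)$. The function $S=\sin m\zeta$ is bounded and holomorphic in the upper half-plane, and $S-S(\infty)=O(1/z)$. On $\R$ its real part is $f=\sigma_{1,m}+\cosh(m\tau)\sigma_{2,m}$. Therefore $\CH f=\mathrm{const}-\Im S$ on $\R$, and this is constant on $I_1$. By \eqref{fact} for the matrix with all entries one, and by fact (1),
\[
\sigma_{1,m}(x)=\cosh(m\tau)\int_{I_2}P_1(x,y)\sigma_{2,m}(y)\,dy,\qquad x\in I_1 .
\]
The function $\sin m(\zeta-i\tau)$ gives the same identity with the indices $1$ and $2$ exchanged. Thus
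\[
K\sigma_{2,m}=\frac{a_{12}}{\cosh m\tau}\,\sigma_{1,m},\qquad K\sigma_{1,m}=\frac{a_{21}}{\cosh m\tau}\,\sigma_{2,m}.
\]
The $\sigma_{j,m}$ form an orthogonal basis of $L^2(I,|d\zeta|)$, where $|d\zeta|=C\,dx/|R_1R_2|$. This space is continuously embedded in $L^2(I)$ and contains all bounded functions. So $K$ is bounded on it, and it contains every generalized eigenfunction with a nonzero eigenvalue. The lemma follows.
\end{proof}

\begin{theorem}\label{sharp}
If $\Th$ is real and every configuration is regular, then \eqref{pair} holds. For real symmetric $\Th$ the following are equivalent:
\begin{enumerate}
\item every configuration is regular;
\item condition \eqref{pair} holds;
\item $\Th$ is pairwise positive.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Th$ be real, so that $\Delta$ is real, and suppose that $a_{jk}a_{kj}>1$ for some $j<k$. Choose $\tau$ with $\cosh^2\tau<a_{jk}a_{kj}<\cosh^22\tau$. Take intervals $I_j,I_k$ of modulus $\tau$, and let the other intervals be points placed in the correct order. By \eqref{det2}, $\Delta<0$. This inequality persists when the points are enlarged to short intervals. Now shrink all $n$ intervals to their midpoints. In the limit $\Delta=1$, so $\Delta$ vanishes at some nondegenerate configuration on the way.

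This proves the first statement, and with it (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) was noted in the Introduction, and (3)$\Rightarrow$(1) is Theorem \ref{invert}.
\end{proof}

\begin{corollary}
For an arbitrary $\Th$, the conclusions of Theorem \ref{main} hold for all configurations outside a relatively closed set of Lebesgue measure zero.
\end{corollary}

\begin{proof}
The configurations form a convex open subset of $\R^{2n}$. On it $\Delta$ is real-analytic and not identically zero.
\end{proof}

\section{Uniqueness for other matrices $\Th$}\label{s5}

By Lemma \ref{reduce}, $\ker T=\ker(\Id-K)\cap\ker\ell$. So $T$ may be injective at a configuration that is not regular. We first give two cases in which this happens, and then show that injectivity can fail.

\begin{proposition}\label{n2}
If $\dim\ker(\Id-K)\le1$, then $T$ is injective. In particular, for $n=2$ it is injective for every $\Th$ and every configuration.
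\end{proposition}

\begin{proof}
Let $T\varphi=0$ with $\varphi\ne0$. Since $\CH[x\varphi_k]=x\CH\varphi_k+\frac1\pi\int\varphi_k$, the function $T(x\varphi)$ is constant on each interval. By Lemma \ref{reduce}, the linearly independent functions $\varphi$ and $x\varphi$ both lie in $\ker(\Id-K)$. For $n=2$ this contradicts Lemma \ref{two}.
\end{proof}

From now on $\Th$ is real symmetric. We write $\langle u,v\rangle=u^t\Th v$, a bilinear form, and $e_1,\dots,e_n$ for the standard basis. The use of an invariant quadratic form, and of conformal maps onto domains bounded by circles, has a precedent in Bogatyrev's work on Poincar\'e--Steklov integral equations \cite{Bo}.

\begin{lemma}\label{cone}
Let $\varphi\in\ker T$ be real, and let $F(z)=\sum_k\CH\varphi_k(z)\,e_k$ for $z\notin I$. Near $I_j$ we have
\begin{equation}\label{local}
F=A_j+R_jh_je_j,\qquad \langle A_j,e_j\rangle=0,
\end{equation}
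where $A_j$ and $h_j$ are holomorphic near $I_j$ and real on $I_j$, and $\varphi_j=w_jh_j$. Moreover, $\langle F,F\rangle\equiv0$.
\end{lemma}

\begin{proof}
Take $h_j$ from \eqref{smooth}. The function $A_j=F-R_jh_je_j$ is bounded near $I_j$ and has no jump there, so it is holomorphic. On $I_j$ it is the vector of principal values $\CH\varphi_k$. Hence it is real there, and $\langle A_j,e_j\rangle=(T\varphi)_j=0$. It follows that $\langle F,F\rangle=\langle A_j,A_j\rangle+\theta_{jj}R_j^2h_j^2$ is holomorphic near each $I_j$. So $\langle F,F\rangle$ is entire, and it vanishes at infinity.
\end{proof}

\begin{proposition}\label{lorentz}
If $\Th$ has exactly one positive eigenvalue (counted with multiplicity) and $\theta_{jj}>0$ for some $j$, then $T$ is injective for every configuration.
\end{proposition}

\begin{proof}
It suffices to consider real $\varphi\in\ker T$. On $I_j$, Lemma \ref{cone} gives $\langle A_j,A_j\rangle=\theta_{jj}\varphi_j^2\ge0$. But the form is negative semidefinite on $e_j^\perp$, which contains $A_j$. Hence $\varphi_j=0$, and $A_j$ is orthogonal both to $e_j^\perp$ and to $e_j$, that is, $\Th A_j=0$. By analytic continuation $\Th F\equiv0$. The jump across $I_k$ gives $\varphi_k\Th e_k=0$, so $\varphi_k=0$.
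\end{proof}

To construct null vectors, we equip the real polynomials of degree at most two in a variable $X$ with the discriminant form
\[
(aX^2+bX+c,\ a'X^2+b'X+c')=bb'-2ac'-2a'c .
\]
It has signature $(2,1)$, and real M\"obius transformations act on it by isometries. Consider $n$ disjoint closed discs with real centres $s_1<\dots<s_n$ and radii $r_j$. Put
\begin{equation}\label{gram}
Q_j=\frac{(X-s_j)^2-r_j^2}{2r_j},\qquad
\theta_{jk}=(Q_j,Q_k)=\frac{r_j^2+r_k^2-(s_j-s_k)^2}{2r_jr_k}.
\end{equation}
Then $\theta_{jj}=1$, and $\theta_{jk}<-1$ for $j\ne k$.

Let $\omega$ map the upper half-plane conformally onto the part of it outside the discs, with $\omega(\infty)=\infty$. The preimages of the $n$ semicircles form a configuration, which we call \emph{associated} with the discs. By reflection, $\omega$ extends to a conformal map of $\overline\C\setminus I$ onto the exterior of the discs.

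Every configuration arises in this way. Indeed, by Koebe's theorem \cite[Chapter 15]{Co}, there is a unique conformal map $\omega=z+O(1/z)$ of $\overline\C\setminus I$ onto the exterior of $n$ disjoint closed discs. By uniqueness, it commutes with complex conjugation.

\begin{theorem}\label{nonuniq}
Let $n\ge3$. For the matrix \eqref{gram} and a configuration associated with the discs, $\dim\ker T\ge n-2$. Thus, for every configuration of $n\ge 3$ intervals, uniqueness fails for some real symmetric $\Th$ with unit diagonal.
\end{theorem}

\begin{proof}
Let $R=R_1\cdots R_n$, and let $S$ be a real polynomial of degree at most $n-3$. Define a function with values in the quadratic polynomials by
\[
\Phi(z)=\frac{S(z)}{\omega'(z)R(z)}\,\big(X-\omega(z)\big)^2 .
\]
It is holomorphic off $I$, commutes with conjugation, and is $O(1/z)$ at infinity. By Schwarz reflection, $\omega$ continues across the interior of each $I_j$ with nonzero derivative. For the same reason, near an endpoint $e$ it is a conformal function of $\sqrt{z-e}$, so $\omega'R$ has a finite nonzero limit at $e$. Therefore $\Phi$ is bounded.

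On the upper side of $I_j$ write $\omega=s_j+r_je^{i\vartheta(x)}$. There $\omega'=ir_j\vartheta'e^{i\vartheta}$ and $R_+$ is purely imaginary. So $S/(\omega'R_+)=\rho e^{-i\vartheta}$ with $\rho$ real. With $Y=X-s_j$ we obtain
\[
\Im\Phi_+=-2r_j\rho\sin\vartheta\;Q_j,\qquad \Re\Phi_+=\rho\big((Y^2+r_j^2)\cos\vartheta-2r_jY\big).
\]
The second formula shows that $(\Re\Phi_+,Q_j)=0$.

Define the bounded function $\varphi$ by $\varphi_j=-2r_j\rho\sin\vartheta$ on $I_j$. The jump of $\Phi$ across $I_j$ is $2i\varphi_jQ_j$, so Cauchy's formula gives $\Phi=\sum_k\CH\varphi_k\,Q_k$. Hence, on $I_j$,
\[
(T\varphi)_j=\sum_k(Q_k,Q_j)\,\CH\varphi_k=(\Re\Phi_+,Q_j)=0 .
\]
The map $S\mapsto\varphi$ is linear and injective, and the polynomials $S$ form a space of dimension $n-2$.
\end{proof}

For three intervals, these matrices are the only real symmetric exceptions, up to scaling. The cutting argument in Step 3 below follows the approach of Faltings \cite{Fa} and Goldman \cite{Go} to real projective structures.

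\begin{theorem}\label{three}
Let $n=3$ and let $\Th$ be real symmetric. There is a configuration for which $T$ is not injective if and only if
\begin{equation}\label{bad}
a_{12}a_{21}>1,\qquad a_{23}a_{32}>1,\qquad a_{31}a_{13}>1,\qquad a_{12}a_{23}a_{31}<0 .
\end{equation}
\end{theorem}

\begin{proof}
Both injectivity and \eqref{bad} are unchanged if $\Th$ is replaced by $\pm D\Th D$, with $D$ real, diagonal and invertible.

Suppose that \eqref{bad} holds. After such a change, $\theta_{jj}=1$ and $\theta_{jk}<-1$ for $j\ne k$. Take $r_1=r_3=1$, and choose $r_2>0$ so that
\[
\sqrt{1+r_2^2-2\theta_{12}r_2}+\sqrt{1+r_2^2-2\theta_{23}r_2}=\sqrt{2-2\theta_{13}} .
\]
This is possible because the left side increases from $2$ to $\infty$, and the right side exceeds $2$. Let $s_2-s_1$ and $s_3-s_2$ be the two terms on the left. The discs are then disjoint and \eqref{gram} holds, so Theorem \ref{nonuniq} applies.

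Conversely, let $\varphi\in\ker T$ be real and nonzero, and let $F$ be as in Lemma \ref{cone}. By Theorem \ref{main}, $\Th$ is indefinite. After a change of sign, it has exactly one negative eigenvalue. Proposition \ref{lorentz}, applied to $-\Th$, shows that the diagonal is positive. Applied to $\Th$, it shows that the signature is $(2,1)$. We scale so that $\theta_{jj}=1$, and identify $(\R^3,\langle\cdot,\cdot\rangle)$ isometrically with the quadratic polynomials. Then $e_j$ becomes a polynomial $Q_j$ of discriminant one. Let $C_j$ be the circle or line orthogonal to $\overline\R=\R\cup\{\infty\}$ through the two zeros of $Q_j$ in $\overline\R$.

\emph{Step 1: the Wronskian.} Let $W=\det(F,F',F'')$ and $R=R_1R_2R_3$. Near $I_j$, use a basis consisting of $e_j$ and two vectors of $e_j^\perp$. By \eqref{local}, two coordinates of $F$ are holomorphic and the third is $R_jh_j$. So $R_j^3W$ is holomorphic near $I_j$, and $R^3W$ is entire. At infinity $F=\sum_{m\ge1}v_mz^{-m}$. Only triples of distinct exponents contribute to $W$, so $W=O(z^{-9})$. Hence $W=C/R^3$ for a constant $C$.

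If $C=0$, the three functions $\CH\varphi_k$ are linearly dependent. Taking jumps shows that some $\varphi_k$ vanishes, and then $\varphi=0$ by Proposition \ref{n2}. So $C\ne0$.

\emph{Step 2: a locally conformal map.} Let $\Pi$ be the closed upper half-plane together with $\infty$. Use the local coordinate $t=\sqrt{z-e}$ at an endpoint $e$, $t=1/z$ at $\infty$, and $t=z$ elsewhere. Then $\Pi$ is a right-angled hexagon, whose sides are the three intervals and the three gaps between them in $\overline\R$. By \eqref{local}, $F$ is holomorphic in these coordinates. Its Wronskian with respect to $t$ is $W(dz/dt)^3$, which is nonzero at all finite points of $\Pi$. The Wronskian of $zF$ with respect to $t=1/z$ is nonzero at $\infty$.

Since $\langle F,F\rangle=0$, the polynomial $F(z)$ has a double root $\omega(z)\in\overline\C$. The nonvanishing of the Wronskian shows that $\omega$ is locally conformal everywhere on $\Pi$. On the gaps $F$ is real, so $\omega\in\overline\R$. On $I_j$, by \eqref{local}, $\overline F$ is the reflection of $F$ in $e_j^\perp$. After a real M\"obius transformation making $Q_j=\pm X$, this says that $\overline\omega=-\omega$. Thus $\omega(I_j)\subset C_j$.

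\emph{Step 3: cutting along $Z=\omega^{-1}(\overline\R)$.} By Step 2, $Z$ consists of the three closed gaps and finitely many further disjoint simple curves. Each of these curves is either closed or joins interior points of the intervals, and so it cuts $\Pi$ in two. The components of $\Pi\setminus Z$ are therefore the vertices of a tree whose edges are these curves.

The components meeting $I_j$ form a subtree. Any two of these three subtrees share a vertex, namely the component adjacent to the gap between the two intervals. Three pairwise intersecting subtrees of a tree have a common vertex. So some component $\Omega$ meets all three intervals.

The set $\omega(\Omega)$ lies in a half-plane $U$ bounded by $\overline\R$. Pull back the hyperbolic metric of $U$ to $\Omega$. The result has geodesic boundary $\Omega\cap I$. It is complete, because $\Pi$ is compact and $\omega$ tends to $\overline\R$ at $Z$. Any two points of $\Omega$ are thus joined by a shortest path, which is a geodesic. Its image is a hyperbolic segment of the same length. So $\omega$ is an isometry of $\Omega$ onto a convex subset of $U$.

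Each boundary arc of $\Omega$ in $I_j$ is a complete geodesic, so it is mapped onto the whole line $L_j=C_j\cap U$. Hence $L_1,L_2,L_3$ are disjoint, and $\omega(\Omega)$ lies on one side of each. They also have no common endpoints. Indeed, near an end of such a boundary arc, $\omega$ maps points of $\Omega\setminus I_k$, $k\ne j$, onto a full neighbourhood of the endpoint of $L_j$ within that side of $L_j$. If $L_k$ had the same endpoint, it would meet this neighbourhood, contradicting the injectivity of $\omega$ on $\Omega$.

It follows that the three hyperbolic half-planes cut off by the $L_j$ on the sides away from $\omega(\Omega)$ have disjoint closures in $\overline U$. After a real M\"obius transformation, they are halves of three disjoint discs. Then each $Q_j$ equals, up to a sign $\epsilon_j$, the corresponding polynomial in \eqref{gram}. Therefore $\epsilon_j\epsilon_k\theta_{jk}<-1$ for all $j\ne k$, which gives \eqref{bad}.
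\end{proof}

\begin{remark}
For the $3\times3$ matrix with unit diagonal and off-diagonal entries $-t$, the operator $T$ is injective for all configurations exactly when $t\le1$. Adding an identity block gives the same threshold for every $n\ge3$. So for $n\ge3$ the constant $1$ in \eqref{pair} cannot be increased even if only the uniqueness statement of Theorem \ref{main} is required.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKMW} B.~Beckermann, V.~Kalyagin, A.~C.~Matos, F.~Wielonsky, \emph{Equilibrium problems for vector potentials with semidefinite interaction matrices and constrained masses}, arXiv:1105.3088.

\bibitem{BKT} M.~Bertola, A.~Katsevich, A.~Tovbis, \emph{On the spectral properties of the Hilbert transform operator on multi-intervals}, J. Spectr. Theory 12 (2022), 339--379.

\bibitem{Bo} A.~Bogatyrev, \emph{Pictorial representation for antisymmetric eigenfunctions of PS-3 integral equations}, arXiv:0711.1767.

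\bibitem{BGG} G.~Borot, V.~Gorin, A.~Guionnet, \emph{Macroscopic asymptotics in discrete beta-ensembles and random tilings}, arXiv:2601.16377.

\bibitem{Co} J.~B.~Conway, \emph{Functions of One Complex Variable II}, Springer, 1995.

\bibitem{Fa} G.~Faltings, \emph{Real projective structures on Riemann surfaces}, Compositio Math. 48 (1983), 223--269.

\bibitem{GK} M.~Gaudin, I.~Kostov, \emph{$O(n)$ model on a fluctuating planar lattice. Some exact results}, Phys. Lett. B 220 (1989), 200--206.

\bibitem{Go} W.~M.~Goldman, \emph{Projective structures with Fuchsian holonomy}, J. Differential Geom. 25 (1987), 297--326.

\bibitem{IIKS} A.~R.~Its, A.~G.~Izergin, V.~E.~Korepin, N.~A.~Slavnov, \emph{Differential equations for quantum correlation functions}, Internat. J. Modern Phys. B 4 (1990), 1003--1037.

\bibitem{KBT} A.~Katsevich, M.~Bertola, A.~Tovbis, \emph{Inversion formula and range conditions for a vector multi-interval finite Hilbert transform in $L^2$}, arXiv:1806.00436.

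\bibitem{La} N.~S.~Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{OE} S.~Okada, D.~Elliott, \emph{The finite Hilbert transform in $L^2$}, Math. Nachr. 153 (1991), 43--56.

\bibitem{Si} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
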